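\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cori}[thm]{Corollary}

\begin{document}
\title{The range of the holographic principle for hyperbolic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $SU(N)$ hyperbolic monopoles of a given real mass are determined by their holographic images if and only if the Higgs field has at most two distinct eigenvalues at infinity. We decide the same question for every compact simple gauge group and every mass, apart from one ray of masses, up to sign, for each of $Sp(n)$, $E_6$ and $E_7$.
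\end{abstract}

\maketitle

\section{Introduction}
A monopole on hyperbolic space $\bbH^3$ induces a connection on the sphere at infinity, known as its holographic image. Braam and Austin \cite{BAu} showed that this image determines an $SU(2)$ monopole of half-integer mass. Norbury \cite{NorBou} removed the restriction on the mass, and Murray, Norbury and Singer \cite{MNS} gave another proof. The same principle has been expected for other gauge groups \cite{NorAsy}. Murray and Singer \cite{MSi} recover an $SU(N)$ monopole from its boundary connection together with extra off-diagonal data, and Chan \cite{Cha} states that the boundary connection alone suffices when the masses are integral and distinct. In this paper we show that the principle fails already for $SU(3)$. We find its exact range for $SU(N)$ and for most other groups, with no integrality or genericity assumption.

We first fix definitions. Let $G\subset U(V)$ be a compact connected simple Lie group, and let $r$ be the distance from an origin $o\in\bbH^3$. A {\em monopole} is a smooth solution $(A,\Phi)$ of the Bogomolny equation $d_A\Phi=*F_A$ on the trivial $G$-bundle such that
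\begin{equation}\label{eq:decay}
|F_A|\leq Ce^{-(1+\delta)r}\quad\text{for some }\delta>0.
\end{equation}
We work with the Hermitian field $\phi=-i\Phi$ on the associated vector bundle $E$. In a {\em radial gauge}, one which is parallel along the rays from $o$, condition (\ref{eq:decay}) shows that $A$ and $\phi$ extend continuously to the closed ball and that $\phi_\infty$ is parallel for $A_\infty$. The pair $(A_\infty,\phi_\infty)$, up to gauge equivalence over $S^2$, is the {\em holographic image}. It splits $E$ over $S^2$ into eigenbundles $E_\lambda$ with unitary connections. The conjugacy class of $\phi_\infty$, represented by $\mu\in i\fg$, is the {\em mass}. We assume $\mu\neq0$, since otherwise the monopole is flat by the maximum principle.

Call $\mu$ {\em holographic} if any two monopoles of mass $\mu$ with the same holographic image are gauge equivalent. This depends on $G$ only through $\fg$, because $\bbH^3$ and $S^2$ are simply connected.

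\begin{thm}\label{th:sun}
A mass for $SU(N)$ is holographic if and only if it has exactly two distinct eigenvalues. In that case the monopole is determined by the connection on either one of the two eigenbundles, over any non-empty open subset of $S^2$.
\end{thm}

For example, when the symmetry is broken to $U(N-1)$, a single $U(1)$ connection on a small disc determines the monopole. The case $N=2$ is the theorem of \cite{NorBou}.

Call $\mu$ {\em symmetric} if $\ad\mu$ has only one positive eigenvalue, so that the orbit of $\mu$ is a Hermitian symmetric space.

\begin{thm}\label{th:all}
Let $G$ be any compact simple group.
\begin{enumerate}
\item[(i)] If $G$ is classical, every symmetric mass is holographic.
\item[(ii)] A mass that is not symmetric is not holographic, except possibly when $G=Sp(n)$, $n\geq2$, and $\mu$ has eigenvalues $m,0,\dots,0,-m$.
\end{enumerate}
\end{thm}

Thus for $G$ not locally isomorphic to $Sp(n)$, $E_6$ or $E_7$, a mass is holographic precisely when it is symmetric. We have not decided the exception in (ii), nor the symmetric masses of $E_6$ and $E_7$. None of these masses is regular, which gives the following.

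\begin{cori}
With maximal symmetry breaking, the holographic principle holds for $SU(2)$ and fails for every simple group of higher rank, at every mass.
\end{cori}

For $SU(4)$ the failure can be seen by hand. Let $\mu_1>\dots>\mu_4$ be the eigenvalues of $\mu$. Take two charge one $SU(2)$ monopoles centred at $o$, and add constants to their Higgs fields so that the eigenvalues at infinity are $\{\mu_1,\mu_3\}$ and $\{\mu_2,\mu_4\}$. Form the direct sum, and then repeat with $\{\mu_1,\mu_4\}$ and $\{\mu_2,\mu_3\}$. Both sums have image $\cO(-1)\oplus\cO(-1)\oplus\cO(1)\oplus\cO(1)$ with the round connections. The number $(\mu_1+\mu_3)/2$ is an eigenvalue of $\phi(o)$ for the first sum but not for the second. So the statement in \cite{Cha} does not hold as it stands.

The tool for the positive results is a matrix form of the 2-point function of \cite{NorBou}. As in \cite{MNS}, and following an idea of Calabi \cite{Cal}, it is the polarisation of the boundary metric. Its cokernel is a sheaf which replaces the spectral curve. When there are two eigenvalues, the monopole is obtained by gluing two such sheaves. The main point is that any two gluings differ by a parallel automorphism at infinity, however singular the curve is. The counterexamples come from the rational maps of Jarvis \cite{Jar} and Jarvis and Norbury \cite{JNo}. Most are monopoles that differ from their mirror images although their holographic images do not.

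\section{The 2-point function}\label{sec:two}
In this section $(A,\phi)$ is a unitary solution of the Bogomolny equation satisfying (\ref{eq:decay}), with covariant derivative $\nabla$. Give $X=S^2\times S^2$ the complex structure in which $(w,z)$ has holomorphic coordinates $\bar w$ and $z$. The complement $Z$ of the diagonal parametrises the geodesics $\gamma(t)$ from $w$ to $z$.

We recall the twistor bundle \cite{Ati,MSi}. With the appropriate orientation of $S^2$, the solutions of
\begin{equation}\label{eq:scat}
(\nabla_t+\phi)s=0
\end{equation}
along $\gamma$ form a holomorphic bundle $\cE$ over $Z$. A local section is holomorphic when
\begin{equation}\label{eq:hol}
\big(\nabla_{\bar z}+\langle\partial_{\bar z}\gamma,\dot\gamma\rangle\phi\big)s=0=
\big(\nabla_w+\langle\partial_w\gamma,\dot\gamma\rangle\phi\big)s.
\end{equation}
The two inner products here do not depend on $t$. The geodesics through a point $x$ form a projective line in $Z$, over which evaluation at $x$ trivialises $\cE$ holomorphically. The trivial connection with $\phi=\lambda$ gives a line bundle $L^\lambda$, whose elements are the multiples of $e^{-\lambda t}$.

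For a bundle $W$ with connection over $S^2$, let $W_z$ and $W_w$ be its two pull-backs to $X$. We make them holomorphic using $\nabla_{\bar z}$ and $\nabla_w$ respectively. A continuous connection suffices for this, with local holomorphic frames of class $W^{1,p}$.

\begin{lemma}\label{th:limit}
For each eigenvalue $\lambda$, the solutions that are $O(e^{-\lambda t})$ as $t\to\infty$ form a holomorphic subbundle $\cF_\lambda\subset\cE$. The limit of $e^{\lambda t}s$ defines a holomorphic surjection $\cF_\lambda\to(E_\lambda)_z\otimes L^\lambda$, whose kernel is the next subbundle of this filtration. The same holds as $t\to-\infty$, with $w$ in place of $z$.
\end{lemma}
\begin{proof}
In a parallel frame along $\gamma$, the field $\phi$ differs from its limit by $O(e^{-t})$. Levinson's theorem \cite[Ch.~3, \S8]{CLe} gives the assertions fibrewise, with limits that are locally uniform in $(w,z)$.

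For holomorphicity we use induction, starting from the smallest eigenvalue, for which $\cF_\lambda=\cE$. Let $s$ and $\ell\neq0$ be local holomorphic sections of $\cF_\lambda$ and $L^\lambda$. Then $s/\ell$ satisfies (\ref{eq:hol}) with $\phi-\lambda$ in place of $\phi$. It converges to some $s_\infty\in E_\lambda(z)$, so $(\phi-\lambda)s/\ell\to0$. In the closed ball $A$ is continuous, and $\gamma(t)\to z$ in $C^1$ as a function of $(w,z)$. Hence $\nabla_{\bar z}s_\infty=\partial_ws_\infty=0$ weakly. The surjection is therefore holomorphic, and so is its kernel.
\end{proof}

Let $m$ be the largest eigenvalue and put $W=E_m$. The {\em 2-point function} is the holomorphic map $a:W_z\to W_w$ over $Z$ defined by
\[ a\Big(\lim_{t\to\infty}e^{mt}s\Big)=\lim_{t\to-\infty}e^{mt}s,\qquad s\in\cF_m. \]
For $SU(2)$, the function $\langle P_wP_z\rangle$ of \cite{NorBou} is $|a|^2$.

\begin{prop}\label{th:two}
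The map $a$ extends holomorphically to $X$, with $a(z,z)=1$. Moreover:
\begin{enumerate}
\item[(i)] given two monopoles, a parallel map $W\to W'$ over a connected open set extends to $S^2$ and intertwines $a$ and $a'$;
\item[(ii)] every holomorphic section of $W$ over $S^2$ is parallel.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\gamma(0)$ be the point of $\gamma$ nearest to $o$, at distance $r_0$. Then $r\geq r_0+|t|-\log4$ on $\gamma$. Work in a parallel frame, and let $\phi_\pm$ be the limits of $\phi$ at the two ends. By (\ref{eq:decay}), both $|\phi_+-\phi_-|$ and the $L^1$ norms of $\phi-\phi_\pm$ on the two half-lines tend to zero with $e^{-r_0}$.

The section $u=e^{mt}s$ solves $u'=(m-\phi)u$, and $m-\phi_\pm\geq0$. So variation of constants, integrating backwards in $t$, has a bounded kernel on each half-line. It gives $u(0)=u(\infty)+o(1)$ and $u(-\infty)=u(0)+o(1)$ when $|u(\infty)|=1$. In a radial gauge, parallel transport along $\gamma$ tends to $1$ as $w\to z$. Thus $a$ extends continuously by $1$ on the diagonal. Riemann's removable singularity theorem, applied in each variable, shows that the extension is holomorphic.

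In a holomorphic frame $s_j$ of $W$, the metric is the restriction to the diagonal of $\langle a(w,z)s_j(z),s_k(w)\rangle$, which is holomorphic on an open subset of $X$. So the connection is real analytic. Local parallel sections of an analytic connection continue along all paths, and $S^2$ is simply connected. If $h$ is parallel, then $h(w)a(w,z)-a'(w,z)h(z)$ is holomorphic and vanishes on the totally real diagonal, so it is zero. This proves (i).

If $s$ is a holomorphic section, then $z\mapsto a(w,z)s(z)$ is a holomorphic map from $S^2$ to the vector space $W(w)$. It is therefore constant and equal to $s(w)$. Hence $\nabla_ws=0$, which proves (ii).
\end{proof}

Reversing the orientation of $\bbH^3$ and the sign of $\phi$ exchanges the two ends of a geodesic and the two extreme eigenvalues. So the proposition also holds for the eigenbundle $\tilde W$ of the smallest eigenvalue, and the corresponding map $\tilde a:\tilde W_w\to\tilde W_z$.

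\section{Reconstruction}
Since $a$ is invertible near the diagonal, it is injective as a map of sheaves, and $\coker a$ is supported on a compact subset of $Z$.

\begin{lemma}\label{th:lift}
Consider two monopoles for which $W$ and $W'$ have the same rank. Every isomorphism $\coker a\to\coker a'$ is induced by a parallel, not necessarily unitary, isomorphism $W\to W'$.
\end{lemma}
\begin{proof}
Write $W=W^0\oplus U$, where $W^0$ is spanned by the parallel sections and $U$ is its orthogonal complement. By Proposition~\ref{th:two}, the map $a$ respects this splitting and is invertible on $W^0$, and $H^0(S^2,U)=0$. Split $W'$ in the same way. We then have the exact sequence
\[ 0\to U'_z\stackrel{a'}{\longrightarrow}U'_w\to\coker a'\to0 \]
on $X$, and similarly for $U$.

The metric identifies the holomorphic sections of $(U_w)^*$ on the first factor with the conjugates of those of $U$, so there are none. The K\"unneth formula now gives
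\[ H^0(X,(U_w)^*\otimes U'_z)=H^1(X,(U_w)^*\otimes U'_z)=0. \]
Hence the given isomorphism lifts uniquely to a holomorphic map $h_1:U_w\to U'_w$, and $h_1a=a'h_2$ for a holomorphic map $h_2:U_z\to U'_z$. By compactness $h_1$ depends only on $w$ and $h_2$ only on $z$. On the diagonal $h_1=h_2$, so this map is killed by both $\nabla^{1,0}$ and $\nabla^{0,1}$. It is invertible, because the inverse isomorphism also lifts and lifts are unique. The remaining summands are flat, trivial and of equal rank, so any parallel isomorphism between them completes the construction.
\end{proof}

\begin{prop}\label{th:rec}
Suppose that $\phi_\infty$ and $\phi'_\infty$ have the same two eigenvalues, with the same multiplicities. Let $h:E_\lambda\to E'_\lambda$ be a parallel unitary isomorphism over a disc, for one of these eigenvalues. Then $h$ is the restriction of the boundary value of a unitary gauge equivalence between the two monopoles.
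\end{prop}
\begin{proof}
Adding a constant to both Higgs fields, we may take the eigenvalues to be $\pm m$. By the symmetry at the end of Section~\ref{sec:two} we may take $\lambda=-m$. By Proposition~\ref{th:two}, $h$ extends to $S^2$ and intertwines $\tilde a$ and $\tilde a'$.

Let $\cE^\pm\subset\cE$ consist of the solutions that decay as $t\to\pm\infty$. Lemma~\ref{th:limit} gives
\[ \cE/\cE^-=W_w\otimes L^m,\qquad \cE/\cE^+=\tilde W_z\otimes L^{-m}, \]
and identifies the maps $\cE^+\to\cE/\cE^-$ and $\cE^-\to\cE/\cE^+$ with $a$ and $\tilde a$. In particular $\cE^+\cap\cE^-=0$ as sheaves. Putting $\cQ=\cE/(\cE^++\cE^-)$, we obtain the exact sequence
\begin{equation}\label{eq:glue}
0\to\cE\to(W_w\otimes L^m)\oplus(\tilde W_z\otimes L^{-m})\to\cQ\to0.
\end{equation}
The last map is the difference of two projections, which identify $\cQ$ with $\coker a\otimes L^m$ and with $\coker\tilde a\otimes L^{-m}$.

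Through the second identification, $h$ induces an isomorphism $\cQ\to\cQ'$. Through the first, this is an isomorphism $\coker a\to\coker a'$, which Lemma~\ref{th:lift} lifts to $h_+:W\to W'$. By (\ref{eq:glue}), $h_+\oplus h$ restricts to a holomorphic isomorphism $\Psi:\cE\to\cE'$.

On the line of geodesics through $x$, both bundles are trivial and $\Psi$ is a constant $\psi(x):E_x\to E'_x$. Thus $\Psi s=\psi s$ for every solution $s$ of (\ref{eq:scat}). It follows that $\nabla_v\psi+\phi'\psi-\psi\phi=0$ for all unit vectors $v$. Using both $v$ and $-v$ gives $\nabla\psi=0$ and $\phi'\psi=\psi\phi$. By construction the boundary value of $\psi$ on $\tilde W$ is $h$. The required equivalence is $\psi(\psi^*\psi)^{-1/2}$.
\end{proof}

For $SU(N)$ the determinant of this equivalence is constant and can be scaled to $1$. This proves the positive part of Theorem~\ref{th:sun}. For the other classical groups we must replace a unitary equivalence by one with values in $G$. The next lemma adapts the open orbit argument of Mal'cev and Kostant for $\mathfrak{sl}_2$-triples.

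\begin{lemma}\label{th:alg}
Let $\fk$ be a compact Lie algebra and $\nu\in i\fk$. Let $\iota,\iota':\fk\to\fg$ be homomorphisms that agree on the centraliser of $\nu$. If $\ad\nu$ and $\ad\iota(\nu)$ have eigenvalues in $\{0,\pm1\}$, then $\iota'=\Ad(g)\iota$ for some $g\in G$.
\end{lemma}
\begin{proof}
Write $\fk_j$ and $\fg_j$ for the eigenspaces in the complexifications. Let $\fs$ be the sum of the simple ideals of $\fk^{\bbC}$ on which $\ad\nu\neq0$, and let $\nu_{\fs}$ be the component of $\nu$ in $\fs$. The centraliser $C$ of $\iota(\fk_0)$ in $G^{\bbC}$ acts on the vector space $M=\Hom_{\fk_0}(\fk_1,\fg_1)$. We claim that the orbit of $\iota|_{\fk_1}$ is open.

Choose positive roots for which $\nu$ is dominant, and regard $\fg^{\bbC}$ as a $\fk$-module through $\iota$. The highest weight vectors of $\fs$ lie in $\fk_1$ and generate it under $\fk_0$. Any $\beta\in M$ sends them to highest weight vectors or to zero, since $[\fg_1,\fg_1]=0$. So $\beta$ extends to a map of $\fk$-modules $\fs\to\fg^{\bbC}$. Then $\beta(\nu_{\fs})$ commutes with $\iota(\fk_0)$, and
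\[ [\beta(\nu_{\fs}),\iota(x)]=\beta([\nu_{\fs},x])=\beta(x),\qquad x\in\fk_1. \]
This proves the claim.

The orbit of $\iota'|_{\fk_1}$ is open for the same reason, and two Zariski open orbits coincide. So $\iota'=\Ad(c)\iota$ on $\fk_0\oplus\fk_1$ for some $c\in C$. The equality extends to the root vectors in $\fk_{-1}$, because an $\mathfrak{sl}_2$-triple $(e,h,f)$ is determined by $e$ and $h$. Taking adjoints shows that $c^*c$ commutes with $\iota(\fk)$, so $g=c(c^*c)^{-1/2}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(i)]
It remains to treat the orbits $Sp(n)/U(n)$, $SO(2n)/U(n)$ and $SO(n+2)/SO(2)\times SO(n)$ with $n\geq3$ in the last case. Take $V$ to be the defining representation in the first two cases and the full spin representation in the third. Then $\mu$ has two eigenvalues on $V$, and the centraliser of $\mu$ in $\fg$ acts faithfully on either eigenspace. Call one of them $V_-$.

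Given two monopoles with the same image, choose radial gauges so that at some $z_0\in S^2$ both Higgs fields equal $\mu$ and the boundary equivalence is the identity. Proposition~\ref{th:rec} gives a gauge equivalence $\psi$, which in these gauges is a constant element of $U(V)$ equal to $1$ on $V_-$. Let $\fk\subset\fg\oplus\fg$ be generated by the values of $(A,A')$ and $(\Phi,\Phi')$. Then $\nu=(\mu,\mu)$ lies in $i\fk$, and $x'=\psi x\psi^{-1}$ for all $(x,x')\in\fk$. If $(x,x')$ commutes with $\nu$, then $x$ and $x'$ agree on $V_-$ and so are equal. After rescaling $\nu$, Lemma~\ref{th:alg} applies to the two projections $\fk\to\fg$. It gives a constant $g\in G$ taking $(A,\Phi)$ to $(A',\Phi')$.
\end{proof}

\section{Rational maps}
Identify the adjoint orbit of $\mu$ with $G^{\bbC}/P$, where $P$ preserves the filtration of $V$ by the sums of the eigenspaces of $\mu$ with eigenvalue $\geq\lambda$. A {\em rational map} is a holomorphic map $f:S^2\to G^{\bbC}/P$. We regard $f(z)$ as a Hermitian matrix conjugate to $\mu$.

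That rational maps parametrise hyperbolic monopoles of any mass is due to Jarvis and Norbury \cite{JNo}, using the method of \cite{Jar}; see also \cite[\S3]{NorAsy}. We include a proof of existence because we need the rate (\ref{eq:decay}), with uniform constants.

Trivialise $E$ by solutions of (\ref{eq:scat}) along the rays from $o$, and let $H(r,z)$ be the metric in this frame. Then
\[ \phi=-\tfrac12H^{-1}\partial_rH,\quad\nabla_r=\partial_r-\phi,\quad
\nabla_{\bar z}=\partial_{\bar z},\quad\nabla_z=\partial_z+H^{-1}\partial_zH. \]
The Bogomolny equation for fields of this form is
\begin{equation}\label{eq:hym}
\cK(H):=\sinh^2r\;\partial_r(H^{-1}\partial_rH)+(1+|z|^2)^2\partial_{\bar z}(H^{-1}\partial_zH)=0.
\end{equation}
Let $Y$ be the product of $S^2$ with the Poincar\'e disc $\{|\zeta|<1\}$, and put $\zeta=e^{-r-i\theta}$. Then (\ref{eq:hym}) is the Hermitian Yang--Mills equation $\Lambda F_H=0$ for a $\theta$-independent metric on $Y-\{\zeta=0\}$. On $\theta$-independent functions the Laplacian of $Y$ is $\Delta=\sinh^2r\,\partial_r^2+\Delta_{S^2}$. We use three known facts about this equation.
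\begin{enumerate}
\item[(a)] On a compact K\"ahler manifold with non-empty boundary, every smooth metric over the boundary extends to a unique solution \cite[Theorem~1]{Don}.
\item[(b)] On a ball, bounds for a solution $H$ and for $H^{-1}$ give interior bounds for all derivatives \cite[Proposition~1]{BSi}, \cite[Theorem~C.1]{JWa}.
\item[(c)] If $H$ is a solution and $h=H_0^{-1}H$, then $\Delta\log\tr h\geq-C|\cK(H_0)|$. If $H_0$ is also a solution, then $\Delta\tr h\geq c|h^{-1/2}\partial_{H_0}h|^2$ \cite[Lemma~3.1]{Sim}.
\end{enumerate}
In particular, for two solutions the non-negative function
\[ \eta(H,H')=\tr(H^{-1}H')+\tr(H'^{-1}H)-2\dim V \]
is subharmonic. So is the logarithm of the $H$-norm of any holomorphic section.

\begin{prop}\label{th:exist}
For each rational map $f$ there is a unique solution $H$ of (\ref{eq:hym}) that tends to $1$ as $r\to0$ and is uniformly equivalent to $e^{-2rf}$. It defines a monopole of mass $\mu$. In compact families of rational maps, $H$ depends continuously on $f$ and the constants in (\ref{eq:decay}) are uniform.
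\end{prop}
\begin{proof}
Put $H_0=e^{-2\chi(r)f}$, where $\chi$ is smooth, $\chi=0$ for $r\leq1$ and $\chi=r$ for $r\geq2$. Locally $f$ has a holomorphic lift $g=kp$, with $k(z)\in G$ and $p(z)\in P$ smooth. For $r\geq2$,
\begin{equation}\label{eq:frame}
g^*H_0g=e^{-r\mu}\,p_r^*p_r\,e^{-r\mu},\qquad p_r=e^{-r\mu}pe^{r\mu}.
\end{equation}
Since $p\in P$, the matrices $p_r^{\pm1}$ and their $z$-derivatives are bounded. Also $H_0^{-1}\partial_rH_0=-2f$ there. So $\cK(H_0)$ is bounded in the $H_0$-norm, and it vanishes for $r\leq1$.

By (a), solve (\ref{eq:hym}) on $\epsilon\leq r\leq R$ with boundary values $H_0$. Uniqueness makes the solution independent of $\theta$. For a $G$-invariant tensor $T$, the function $|H^{1/2}T-H^{-1/2}T|^2$ is subharmonic and vanishes on the boundary. Hence $H$ fixes all such tensors and lies in $G^{\bbC}$. Comparing $\log\tr(H_0^{-1}H)$ with a multiple of $1-e^{-2r}$, by (c), gives $C^{-1}H_0\leq H\leq CH_0$. On $r\leq1$, compare the logarithms of the norms of constant vectors and covectors with the harmonic function $Cr$. This gives $e^{-Cr}\leq H\leq e^{Cr}$. The constants do not depend on $\epsilon$ or $R$, so by (b) we obtain a solution on $r>0$ with the same bounds.

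If $H'$ is another such solution, the maximum principle gives $\eta(H,H')\leq\epsilon r$ for every $\epsilon>0$, so $H'=H$. All our estimates are uniform in compact families, and with uniqueness this gives continuity in $f$.

Near $r=0$, (b) and linear interior estimates show that the derivatives of $H-1$ with respect to $r\partial_r$, $\partial_z$ and $\partial_{\bar z}$ are all $O(r)$. In the unitary gauge given by $H^{1/2}$, the fields $A$ and $\phi$ are therefore bounded near $o$, with first derivatives $O(1/r)$. They form a $W^{1,2}$ solution across $o$. By Uhlenbeck's theorem \cite{Uhl}, a gauge transformation in $W^{2,2}\subset C^0$ puts them in Coulomb gauge near $o$, where they are smooth by ellipticity.

It remains to prove (\ref{eq:decay}) and to identify the mass. Work over a small disc in $S^2$, with $r$ large, in the frame $g$. By (\ref{eq:frame}), $H$ is then uniformly equivalent to the solution $e^{-2r\mu}$. Endomorphisms are measured with $H$. In Steps 1 and 2, forms and integrals are measured in $Y$, and $\nabla$ is the Chern connection. A bounded subharmonic function $u\geq0$ extends subharmonically across $\zeta=0$. So, with the left sides taken over a smaller domain,
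\begin{equation}\label{eq:mean}
\sup u\leq C\int u,\qquad\int\Delta u\leq C\sup u.
\end{equation}
We shrink the domain finitely many times without comment.

{\em Step 1: $b=H^{-1}\partial_zH$ is bounded.} By (c), applied with $e^{-2r\mu}$, and (\ref{eq:mean}), we have $b\in L^2$. Let $R_s$ be a one-parameter group of rotations of $S^2$. Put $H_s=H\circ R_s$ and $v=H^{-1}\partial_sH_s|_{s=0}$, so that $|v|\leq C|b|$. The $H_s$ are uniformly equivalent solutions. The function $\eta(H,H_s)$ is comparable to the squared distance from $H$ to $H_s$, so its integral is $O(s^2)$. By (\ref{eq:mean}) so is its supremum, and $v$ is bounded. Using two such groups, $b$ is bounded.

{\em Step 2: $\partial_{\bar z}b$ is bounded.} Differentiating in $s$ gives $\Lambda\bar\partial\partial_Hv=0$. Since $\Lambda F_H=0$, the operator $\Lambda\bar\partial\partial_H$ is a constant multiple of $\nabla^*\nabla$. Hence $\Delta|v|^2=2|\nabla v|^2$, and $\nabla v\in L^2$ by (\ref{eq:mean}).

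Let $R'_s$ be a second group of rotations, with corresponding field $v'$, and put $u_s=(v\circ R'_s-v)/s$ for small $s>0$. The connection forms $\vartheta_s=R_s'^*(H^{-1}\partial H)$ satisfy
\[ \Lambda\bar\partial\vartheta_s=0,\qquad\vartheta_s-\vartheta_0=\int_0^sR_t'^*(\partial_Hv')\,dt. \]
Subtract the linearised equations satisfied by $v\circ R'_s$ and by $v$. This gives
\[ |\nabla^*\nabla u_s|\leq\frac Cs|\vartheta_s-\vartheta_0|\,|\bar\partial(v\circ R'_s)|
\leq C\Big(\frac1s\int_0^s|\nabla v'|^2\circ R'_t\,dt+|\nabla v|^2\circ R'_s\Big). \]
By Kato's inequality the function
\[ |u_s|+C\Big(\frac1s\int_0^s|v'|^2\circ R'_t\,dt+|v|^2\circ R'_s\Big) \]
is subharmonic, and it is bounded for each $s$. Its integral is bounded independently of $s$, because $b$ and $v$ are bounded and $\nabla v\in L^2$. So (\ref{eq:mean}) bounds $u_s$ uniformly. Letting $s\to0$ bounds $\partial_{\bar z}b$.

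{\em Step 3.} Equation (\ref{eq:hym}) now gives $\nabla_r\phi=O(e^{-2r})$, so $\phi$ converges along each ray. By Levinson's theorem and the equivalence of $H$ with $e^{-2rf}$, the limit has the same eigenvalues as $\mu$ in every representation. It is therefore conjugate to $\mu$.

By (b), all covariant derivatives of $\phi$ are bounded on $\bbH^3$. Interpolation on unit balls bounds the first derivatives of $\nabla_r\phi$ by $Ce^{-3r/2}$. As $\partial_z$ has length $O(e^r)$, we get $\nabla_z\nabla_r\phi=O(e^{-r/2})$. Now
\[ -2\nabla_z\phi=\partial_rb=(\nabla_r+\ad\phi)b, \]
and $\nabla_z$ commutes with $\nabla_r-\ad\phi$. Hence
\[ (\nabla_r-\ad\phi)(\nabla_r+\ad\phi)b=-2\nabla_z\nabla_r\phi. \]
In a parallel frame along a ray this reads $b''-(\ad\phi_\infty)^2b=O(e^{-r/2})$. Decompose $b$ into eigenvectors of $\ad\phi_\infty$. Since $b$ is bounded, $b'$ and $[\phi_\infty,b]$ are $O(e^{-\delta r})$, for any $\delta$ smaller than $1/2$ and than the positive eigenvalues of $\ad\mu$. Thus $\nabla_z\phi=O(e^{-\delta r})$, and (\ref{eq:decay}) follows.
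\end{proof}

\section{Monopoles with the same image}
Proposition~\ref{th:exist} has the following consequences, which we use throughout.
\begin{itemize}
\item The filtration of $f(z)$ is the filtration of $E_o$ by decay rates along the ray to $z$. So gauge equivalent monopoles have rational maps conjugate by a constant element of $G$. By Lemma~\ref{th:limit}, the $E_\lambda$ are holomorphically the graded pieces of this filtration.
\item By uniqueness, a rotation that preserves $f$ up to an element of $G$ is a symmetry of the monopole and of its image.
\item Let $\sigma$ be an orientation reversing isometry fixing $o$, and suppose that complex conjugation of matrices preserves $G$ and the orbit of $\mu$. The {\em mirror} $(\sigma^*\bar A,\sigma^*\bar\phi)$ is the monopole with rational map $\overline{f\circ\sigma}$. Its eigenbundles are $\sigma^*\bar E_\lambda$.
\item Let $\iota:K\to G$ be a homomorphism, and let $\mu_\perp\in i\fg$ commute with its image. A $K$-monopole with map $f$ induces the $G$-monopole $(\iota A,\iota\phi+\mu_\perp)$, with map $\iota f+\mu_\perp$. Monopoles with the same image induce monopoles with the same image.
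\end{itemize}

\begin{prop}\label{th:four}
Let $G$ be $SU(4)$ or $Sp(2)$, and let $\mu$ have eigenvalues $\mu_1>\dots>\mu_4$. There is an interval of inequivalent monopoles of mass $\mu$ with the same image.
\end{prop}
\begin{proof}
Let $\Pi(z)$ be the orthogonal projection of $\bbC^2$ onto the tautological line. On $\bbC^2\otimes\bbC^2$ put
\[ f=\Pi\otimes M_1+(1-\Pi)\otimes M_2, \]
where the Hermitian matrices $M_1$ and $M_2$ have eigenvalues $\mu_1,\mu_2$ and $\mu_3,\mu_4$. For $Sp(2)$, use the product of the standard skew and symmetric forms and take $M_2=-M_1^T$. The map $f$ is holomorphic and $SU(2)$-equivariant. So the eigenbundles are line bundles of degrees $-1,-1,1,1$ with the round connections, whatever $M_1$ and $M_2$ are. The invariant $\tr f(0)f(\infty)=2\tr M_1M_2$ takes an interval of values.
\end{proof}

\begin{prop}\label{th:three}
Suppose that $\mu=\iota(\mu')+\mu_\perp$, where $\iota:SU(3)\to G$ is non-trivial, $\mu'$ has distinct eigenvalues $\mu_1>\mu_2>\mu_3$, and $\mu_\perp$ commutes with the image of $\iota$. Then $\mu$ is not holographic.
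\end{prop}
\begin{proof}
Put $\omega=e^{2\pi i/3}$. The vectors $v=(1,z,z^3)$ and $u=(\bar z^3,\bar\omega\bar z^2,\bar\omega^2)$ are orthogonal. Let $\Pi_v$ and $\Pi_u$ be the projections onto them. Then
\[ f=\mu_2+(\mu_1-\mu_2)\Pi_v-(\mu_2-\mu_3)\Pi_u \]
is a rational map of mass $\mu'$. The rotation $z\mapsto e^{i\theta}z$ conjugates it by the diagonal matrix with entries $1,e^{i\theta},e^{3i\theta}$. So the curvatures of the three eigenbundles are axially symmetric. Complex conjugation and the reflection $\sigma(z)=\bar z$ each change the sign of such a curvature form. A $U(1)$ connection on $S^2$ is determined by its curvature, so the monopole and its mirror have the same image.

Suppose that the induced $G$-monopoles are equivalent. The invariant
\[ \tr\big(\iota f(z_1)+\mu_\perp\big)\big(\iota f(z_2)+\mu_\perp\big) \]
is a positive multiple of $\tr f(z_1)f(z_2)$, plus a constant. Hence $\tr f(\rho_1)f(\rho_2e^{i\theta})$ is an even function of $\theta$ for all $\rho_1,\rho_2>0$. Its coefficient of $e^{i\theta}$ is $f_{12}(\rho_1)\overline{f_{12}(\rho_2)}$, which must therefore be real. But
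\[ f_{12}(\rho)=\frac{(\mu_1-\mu_2)\rho}{1+\rho^2+\rho^6}-\frac{(\mu_2-\mu_3)\omega\rho^5}{1+\rho^4+\rho^6} \]
has argument tending to $0$ as $\rho\to0$ and to that of $-\omega$ as $\rho\to\infty$. This is a contradiction.
\end{proof}

Two further families of masses need separate arguments.

\begin{prop}\label{th:gtwo}
For $G_2$, a multiple of a short root is not holographic.
\end{prop}
\begin{proof}
On $\bbC^7$ the mass has eigenvalues $2m,m,m,0,-m,-m,-2m$, and the top eigenline identifies its orbit with the quadric of null lines. The centraliser is the unitary group of the $m$-eigenspace. So the image is determined by $E_m$, and $\det E_m=E_{2m}$.

Under $SO(3)\subset SU(3)\subset G_2$ we have $\bbR^7=\bbR\oplus(\bbR^3\otimes\bbR^2)$. Let $\ell(z)\subset\bbC^3$ be the equivariant holomorphic family of null lines. For each line $c\subset\bbC^2$, the null lines $\ell(z)\otimes c$ define an $SO(3)$-equivariant rational map $f_c$. If $\sigma$ is the antipodal map then $\ell\circ\sigma=\bar\ell$, so the mirror of $f_c$ is $f_{\bar c}$.

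The stabiliser of $z$ acts on $\bbC^7$ with weights $0$ and $\pm1$, and on $E_{2m}$ with weight $1$, say. It therefore acts on $E_m$ with weights $1$ and $0$. An invariant connection on such a bundle differs from the sum of the round connections by an off-diagonal term with a single complex coefficient. A constant diagonal gauge transformation removes the phase of this coefficient, and passing to the mirror preserves its modulus. So $f_c$ and $f_{\bar c}$ give the same image.

Let $c\neq\bar c$, and suppose that $g\in G_2$ takes $f_c$ to $f_{\bar c}$. A linear map of $\bbC^3$ that preserves every null line is a scalar. Since $g$ is real, it follows that $g$ acts on $\bbC^3\otimes\bbC^2$ through the second factor, and so commutes with $SO(3)$. The centraliser of $SO(3)$ is finite, because $\fg=\mathfrak{su}(3)\oplus\bbC^3$ contains no non-zero invariant vector. Thus $\bar c$ is the image of $c$ under one of finitely many M\"obius transformations. This fails for generic $c$.
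\end{proof}

\begin{prop}\label{th:odd}
For $SO(2n+1)$ with $n\geq3$, the mass with centraliser $U(n)$ is not holographic.
\end{prop}
\begin{proof}
First let $n=3$. A rational map is a holomorphic family $W(z)$ of isotropic 3-planes, and the image is determined by $E_m\cong W$. Take an orthonormal basis $e_0,e_{\pm1},e_{\pm2},p_1,p_2$ of $\bbC^7$. Define $SO(7)$ by the symmetric form $B$ whose non-zero entries are $B(e_j,e_{-j})=B(p_j,p_j)=1$, for $j=1,2$, and $B(e_0,e_0)=-1$. For $\tau=(\tau_1,\tau_2)\in\bbR^2$ put
\begin{gather*}
x_1=\cos(\tfrac\pi4+i\tau_1),\qquad x_2=\sin(\tfrac\pi4+i\tau_1),\\
q_1=p_1\cosh\tau_2+ip_2\sinh\tau_2,\qquad q_2=p_2\cosh\tau_2-ip_1\sinh\tau_2.
\end{gather*}
Let $W_\tau(z)$ be the isotropic 3-plane spanned by
\[ s_j=z^je_j-z^{-j}e_{-j}+\sqrt2\,q_j\quad(j=1,2),\qquad
s_0=\sum_{j=1}^2x_j(z^je_j+z^{-j}e_{-j})+\sqrt2\,e_0. \]
Put $s_\pm=s_0\pm(x_1s_1+x_2s_2)$. Since $x_2\neq0$, the quadratic polynomials $s_+$, $zs_1$, $z^2s_-$ identify $W_\tau$ with $\cO(-2)^3$.

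The rotation $z\mapsto e^{i\theta}z$ is realised by the circle $D\subset SO(7)$ acting by $e_j\mapsto e^{ij\theta}e_j$. The rotation $z\mapsto1/z$ is realised by $e_j\mapsto e_{-j}$, $p_j\mapsto-p_j$, which exchanges $s_\pm$ and negates $s_1$. For $\sigma(z)=\bar z$, the mirror of $W_\tau$ is $W_{-\tau}$, with corresponding frames.

Let $h$ be the matrix of the boundary metric in the frame $s_+,s_1,s_-$. It is a function of $T=|z|^2$. By Proposition~\ref{th:two} its entries are Laurent polynomials in $T$, with exponents limited by the poles of both sections involved. The allowed ranges for $s_+,s_1,s_-$ are $[0,2]$, $[-1,1]$, $[-2,0]$. Using also the symmetry $z\mapsto1/z$, we find
\[ h_{+,1}=c_0+c_1T,\qquad h_{-,1}=-(c_0+c_1T^{-1}),\qquad h_{+,-}\in\bbR. \]
Put $I(\tau)=\operatorname{Im}(c_0\bar c_1)$. This is continuous by Proposition~\ref{th:exist}, since the uniform decay makes the limit defining $h$ uniform in $\tau$. It is odd, because the mirror conjugates $h$. So $I(\tau)=0$ for some $\tau$ on the unit circle. For this $\tau$, multiplying $s_1$ by a constant phase makes $h$ real. Then $E_m$ and $\sigma^*\bar E_m$ are isometric holomorphic bundles, so $W_\tau$ and $W_{-\tau}$ give the same image.

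We now show that if $g\in O(7)$ takes $W_\tau$ to $W_{\tau'}$, then $\tau=\tau'$. Suppose first that $g$ commutes with $D$. Then $ge_{\pm j}=\gamma_j^{\pm1}e_{\pm j}$ for $j=1,2$. Comparing poles shows that $g$ takes $s_+,s_1,s_-$ to constant multiples of $s'_+,s'_1,s'_-$. The coefficients of $e_{\pm1}$ in $s_1$ give $\gamma_1=\pm1$, and replacing $g$ by $-g$ if necessary we take $\gamma_1=1$. The coefficients of $e_{\pm1}$ and $e_{\pm2}$ in $s_\pm$ then give $\gamma_2=\pm1$ and $\gamma_2x_2/x_1=x'_2/x'_1$. The ratio $x_2/x_1$ has positive real part and determines $\tau_1$. Hence $\gamma_2=1$ and $\tau_1=\tau_1'$, and so $ge_0=e_0$ and $gq_j=q'_j$. The Hermitian product of $q_1$ and $q_2$ is $i\sinh2\tau_2$, so $\tau_2=\tau'_2$ and $g=1$.

In particular, only $\pm1$ commute with $D$ in the stabiliser $\Gamma\subset O(7)$ of $W_\tau$. The circle $D$ normalises $\Gamma$, and a circle acting on a compact group of positive dimension centralises a non-trivial torus. So $\Gamma$ is finite. The elements taking $W_\tau$ to $W_{\tau'}$ thus form a finite set, invariant under conjugation by the connected group $D$. They all commute with $D$, and the previous paragraph applies.

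For $n>3$, induce from $SO(7)$. The top eigenspaces are then $W_\tau(z)\oplus\bbC^{n-3}$, and their intersection over all $z$ is $\bbC^{n-3}$. An equivalence between two such maps preserves this subspace and its conjugate, so it restricts to an element of $O(7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(ii) and of the rest of Theorem~\ref{th:sun}]
Let $\mu$ be dominant and not symmetric. Build up the highest root by adding simple roots one at a time. At least two of the simple roots used, counted with multiplicity, are positive on $\mu$. So there are roots $\alpha,\beta$, both positive on $\mu$, whose sum is a root. If $\fg$ is simply laced they generate a copy of $\mathfrak{su}(3)$, and Proposition~\ref{th:three} applies. This completes Theorem~\ref{th:sun}. It also settles every case in which the long roots form a simple subalgebra for which $\mu$ is non-zero and not symmetric.

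For $\mathfrak{so}(2n+1)$ with $n\geq3$, the long roots give $\mathfrak{so}(2n)$. The only mass left is $(m,\dots,m)$, which is covered by Proposition~\ref{th:odd}.

For $G_2$ they give $\mathfrak{su}(3)$. The masses left are multiples of a short root, covered by Proposition~\ref{th:gtwo}.

For $F_4$ they give $\mathfrak{so}(8)$, and the masses left are conjugate to $(m,0,0,0)$. Here the short roots $\frac12(1,1,1,1)$ and $\frac12(1,-1,-1,-1)$ generate an $\mathfrak{su}(3)$ to which Proposition~\ref{th:three} applies.

For $Sp(n)$ write $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$. Since $\mu$ is not symmetric the $\mu_j$ are not all equal, and outside the stated exception $\mu_2>0$. If $n=2$, use Proposition~\ref{th:four}. If $n\geq3$, one of the triples $(\mu_1,\mu_2,-\mu_3)$ and $(\mu_1,-\mu_2,\mu_n)$ has distinct entries. Proposition~\ref{th:three} then applies to the corresponding $SU(3)\subset U(3)\subset Sp(n)$.
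\end{proof}

\section{Conclusion}
The following questions remain open.

(i) We have not decided the masses $(m,0,\dots,0)$ of $Sp(n)$, or the symmetric masses of $E_6$ and $E_7$. The reconstruction uses a representation in which $\mu$ has two eigenvalues, and in these cases there is none.

(ii) The counterexamples for $SU(4)$ come in continuous families, while those given here for $SU(3)$ come in pairs. We do not know whether infinitely many inequivalent $SU(3)$ monopoles can share one image.

\end{document}
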